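\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\sH}{\mathsf H}
\newcommand{\sF}{\mathtt F}
\newcommand{\sV}{\mathtt V}
\newcommand{\sE}{\mathtt E}
\newcommand{\be}{\mathbf e}
\newcommand{\dd}{\mathtt d}
\newcommand{\dS}{\mathrm{dS}}
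\newcommand{\SO}{\mathrm{SO}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Resonances and K\"all\'en--Lehmann densities\\ of local nets on de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the representation of the Lorentz group in a possibly interacting local net on de Sitter space $\dS^d$, $d\ge 2$, with the Reeh--Schlieder and Bisognano--Wichmann properties. The modular operator of a future light cone turns the boosts into a contraction semigroup. We assume that one operator of this semigroup is compact, which is a weak form of $L^2$-nuclearity, and prove the following. (a) Correlations have complete late-time expansions over a discrete set of resonances. (b) The representation is a finite sum of irreducible ones plus a subrepresentation of a multiple of the regular representation, so there is a mass gap. (c) The K\"all\'en--Lehmann densities of all spins are meromorphic in the whole plane, as is assumed in the non-perturbative cosmological bootstrap. (d) For nets of von Neumann algebras, the non-tempered part of the representation is created from the vacuum by commuting operators at future infinity.

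We verify the compactness condition for conformal nets with discrete spectrum and for the free fields of all non-trivial irreducible representations. In an irreducible representation the semigroup is of trace class, and its trace is the Harish-Chandra character.
\end{abstract}

\tableofcontents

\section{Introduction}

{\bf Local nets on de Sitter space.}
Let $d\ge2$, let $(U,\cH)$ be a unitary representation of $G=\SO_{1,d}(\R)_e$ on a separable Hilbert space, and let
\[ \dS^d=\{x\in\R^{1,d}: x_0^2-x_1^2-\dots-x_d^2=-1\}. \]
We write $a_t=\exp(th)$ for the boosts in the $(x_0,x_1)$-plane and $W=\{x\in\dS^d:x_1>|x_0|\}$ for the wedge which they preserve. By a \emph{local net} we mean a family of closed real subspaces $\sH(\cO)\subseteq\cH$, for $\cO\subseteq\dS^d$ open, with the following properties.
\begin{itemize}
\item[(Iso)] $\sH(\cO)$ increases with $\cO$.
\item[(Cov)] $U(g)\sH(\cO)=\sH(g.\cO)$ for all $g\in G$.
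\item[(RS)] $\sH(\cO)+i\sH(\cO)$ is dense whenever $\cO\neq\emptyset$.
\item[(Loc)] $\Im\la\sH(\cO_1),\sH(\cO_2)\ra=0$ for spacelike separated $\cO_1,\cO_2$.
\item[(BW)] $\sH(W)$ is standard, with modular operator $\Delta_W=e^{2\pi i\partial U(h)}$.
\end{itemize}
A quantum field theory with local algebras $\cA(\cO)$ and de Sitter vacuum $\Omega$ leads to such a net by $\sH(\cO)=\overline{\cA(\cO)_{\rm sa}\Omega}$. Frahm, Neeb and \'Olafsson constructed a local net for every irreducible antiunitary representation of $\SO_{1,d}(\R)$ (\cite{FNO23,FNO24}). These are the one-particle nets of free fields.

{\bf Interacting theories.}
In an interacting theory $U$ is highly reducible. Understanding such representations and their K\"all\'en--Lehmann decompositions is among the goals formulated in \cite[\S\S10.2--10.4]{FNO24}. Physicists have a precise expectation. The K\"all\'en--Lehmann densities should be meromorphic, and their poles should give a discrete family of ``boundary operators'' which governs the late-time behavior. This is assumed in the non-perturbative cosmological bootstrap (\cite{HPS23,LPSS23}; see also \cite{DGK22}). In anti-de Sitter space the analogous discreteness comes from the state--operator correspondence, but that argument does not carry over (\cite[\S2.4]{SV24}).

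Some condition on the number of degrees of freedom is needed. Indeed, direct integrals of one-particle nets satisfy all five axioms and have arbitrary compactly supported K\"all\'en--Lehmann measures. We show that a single compactness condition suffices.

{\bf The transfer semigroup.}
In de Sitter space the future light cone $I=I^+(\be_1)$ has a spacelike complement with interior points. Hence $\sF:=\sH(I)$ is standard. Let $\Delta$ be its modular operator. The boosts $a_t$, $t\ge0$, map $I$ into itself, and
\[ T(a_t):=\overline{\Delta^{1/4}U(a_t)\Delta^{-1/4}}=e^{-tL} \]
is a semigroup of contractions. Our condition is
\begin{itemize}
\item[(Com)] $T(a_t)$ is compact for some $t>0$.
\end{itemize}
It follows from the $L^2$-nuclearity condition of Buchholz, D'Antoni and Longo \cite{BDL07} for one inclusion of light cones, or of concentric double cones larger than the horizon (Remark~\ref{rem:com}).

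{\bf Resonances and the structure of $U$.}
Our main results hold for every local net satisfying (Com), in every dimension.
\begin{itemize}
\item[(A)] The spectrum $\Sigma$ of $L$ is discrete. Its generalized eigenspaces are finite-dimensional and form a $\g$-module $\cR$, the space of boundary operators. On a dense subspace, the matrix coefficients of $U$ have complete asymptotic expansions at infinity with exponents in $\Sigma$ (Theorems~\ref{thm:res} and~\ref{thm:exp}).
\item[(B)] $U$ is the direct sum of finitely many irreducible representations and a subrepresentation of a multiple of $L^2(G)$. In particular, there is a mass gap, only finitely many complementary series occur, and there is no singular continuous spectrum (Theorem~\ref{thm:struc}).
\item[(C)] The K\"all\'en--Lehmann densities of all spins extend meromorphically to $\C$. Poles occur only at the infinitesimal characters of $\cR$ (Theorem~\ref{thm:mero} and Corollary~\ref{cor:scalar}).
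\end{itemize}
The semigroup only sees spacelike separated regions. The main step is therefore to pass from these to all of $G$, which we do by analytic continuation based on (BW).

{\bf Free fields and characters.}
Without further assumptions, we prove that $T(a_t)$ is of trace class for all $t>0$ in every non-trivial irreducible net of \cite{FNO24}. Its trace is the Harish-Chandra character:
\[ \tr T(a_t)=\Theta_U(a_t) \]
(Theorem~\ref{thm:char}). The proof needs no formula for $\Delta$. It follows that the corresponding free fields satisfy (Com), for any mass and spin. So do conformal theories with discrete spectrum, which provide interacting examples. We have not verified (Com) for a non-conformal interacting model such as those of \cite{BJM23}.

{\bf Light particles.}
For nets of von Neumann algebras, (B) plays the role of the isolated mass shell in Haag--Ruelle theory. We construct asymptotic operators which create the non-tempered part of $U$ from the vacuum, and we show that they all commute (Theorem~\ref{thm:class}). Thus the light particles of the theory become a classical, conformally covariant random field at future infinity.

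Section~\ref{sec:2} fixes notation, and Section~\ref{sec:3} introduces the semigroup. The analytic continuation is carried out in Section~\ref{sec:4} and applied in Section~\ref{sec:5}. Free and conformal nets are the subject of Section~\ref{sec:6}, and light particles that of Section~\ref{sec:7}. Section~\ref{sec:8} lists open questions.

{\bf Relation to earlier work.}
K\"all\'en--Lehmann representations on $\dS^d$ go back to Bros and Moschella \cite{BM96}. Meromorphic densities have been computed for products of free fields, for conformal fields and in perturbation theory (\cite{BEGMP10,HPS23,LPSS23}). Late-time decay is known to all perturbative orders for massive scalar fields (\cite{Ho13,MM11}). That the character counts the quasinormal modes of free fields was observed in \cite{ADLS22,Su21}; see also \cite{HX21} for the Klein--Gordon equation.

The operators $\Delta_2^{1/4}\Delta_1^{-1/4}$ and their evaluation in conformal theories are taken from \cite{BDL07}. Deriving spectral information from compactness is an idea of Haag and Swieca \cite{HS65}, and describing resonances by a contraction semigroup is one of Lax and Phillips \cite{LP67}. One-parameter semigroups of endomorphisms of standard subspaces are studied in \cite{ANS26}. The proof of (B) imitates that of Casselman's Subrepresentation Theorem. For the classical behavior of free cosmological perturbations, see \cite{PS96}.

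\section{Preliminaries and notations}\label{sec:2}

This section collects what we need about the group, light cones and standard subspaces.

\subsection{Lie group data}

We put $\rho=\frac{d-1}2$, write $\beta$ for the Lorentzian form on $\R^{1,d}$, and use the subgroups
\[ K=G_{\be_0},\qquad H=G_{\be_1},\qquad M=K\cap H. \]
The eigenspaces of $\ad h$ give the grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$. Let $k_0\in\g_1+\g_{-1}$ generate the rotations in the $(x_1,x_2)$-plane, and let $r=\exp(\pi k_0)$. Then
\[ K=M\exp(\R k_0)M,\qquad \Ad(r)h=-h,\qquad r.\be_1=-\be_1. \]
For $g=k_1a_tk_2$ with $k_1,k_2\in K$ and $t\ge0$, we put $|g|=t$. In these coordinates Haar measure has the density $(\sinh t)^{2\rho}$. We write $Z(\g)$ for the center of the complex enveloping algebra $\cU(\g)$.

Scalar products are linear in the second argument. The smooth vectors and the distribution vectors form the spaces $\cH^\infty$ and $\cH^{-\infty}$. We write $\dd U$ for the derived representation and $\partial U(x)$ for the closure of $\dd U(x)$. For $v,w\in\cH^\infty$ we have
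\begin{equation}\label{eq:shift}
\la w,U(a_t)\dd U(x)v\ra=-e^{jt}\la\dd U(x)w,U(a_t)v\ra\quad\text{for }x\in\g_j .
\end{equation}

\subsection{Light cones and their shadows}

Let $I^+(x)\subseteq\dS^d$ be the open timelike future of $x$. Then
\[ I=I^+(\be_1)=\{x\in\dS^d:x_0>0,\ x_1>1\}=H.\{a_t.\be_1:t>0\}. \]
The semigroup $S=\{g\in G:g.I\subseteq I\}$ contains $H$ and the open set
\[ S^\circ=\{g\in G:g.\be_1\in I\}=H\{a_t:t>0\}H. \]
We identify future infinity with the sphere $\bS^{d-1}$ of null rays $\R_+(1,\omega)$, on which $G$ acts transitively, and put $\omega_0=(1,0,\dots,0)$. The \emph{shadow} of $x\in\dS^d$ is the open cap
\[ B_x=\{\omega\in\bS^{d-1}:\beta(x,(1,\omega))<0\}. \]
We have $B_{g.x}=g.B_x$ and $B_{a_t.\be_1}=\{\omega:\omega_1>\tanh t\}$. We write $\cO\Subset W$ if $\cO$ is open and relatively compact in $W$.

\begin{lem}\label{lem:geo}
\begin{itemize}
\item[\rm(a)] If $B_x\cap B_y=\emptyset$, then $I^+(x)$ and $I^+(y)$ are spacelike separated. This applies in particular to $I$ and $r.I$.
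\item[\rm(b)] Let $\cO\Subset W$, and let $Q\subseteq G$ be compact with $Q.\omega_0\subseteq B_x$. Then $Qa_t.\cO\subseteq I^+(x)$ for all large $t$. In particular, $a_t.\cO\subseteq I$ for all large $t$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The description of $I$ shows that $z\in I^+(x)$ implies $B_z\subseteq B_x$. So the two cones are disjoint. If they contained a pair of causally related points, the later point would lie in both.

(b) We may assume that $x=\be_1$. Uniformly for $y\in\cO$, the vectors $e^{-t}a_t.y$ converge to $\frac12(y_0+y_1)(1,\omega_0)$. Hence the coordinates with indices $0$ and $1$ of $ga_t.y$ tend to $+\infty$, uniformly for $g\in Q$ and $y\in\cO$.
\end{proof}

\subsection{Standard subspaces}

For a closed real subspace $\sV\subseteq\cH$, let $\sV'$ be its orthogonal space with respect to $\Im\la\cdot,\cdot\ra$, and put $\sV_\C=\sV+i\sV$. The subspace is \emph{standard} if $\sV_\C$ and $\sV'_\C$ are both dense. Its modular operator then satisfies $\cD(\Delta_\sV^{1/2})=\sV_\C$ and $\Delta_{\sV'}=\Delta_\sV^{-1}$. Moreover,
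\begin{equation}\label{eq:mod}
\|\Delta_\sV^{1/4}v\|\le\|v\|,\qquad
\|(1+\Delta_\sV)^{1/2}(v+iw)\|^2=2\|v\|^2+2\|w\|^2\quad\text{for }v,w\in\sV .
\end{equation}

We write $\sV^\infty$ for the complex span of those $v\in\cH^\infty$ for which $U(g)v\in\sV$ for all $g$ near $e$. This space is invariant under $\dd U(\g)$.

\section{The transfer semigroup of a light cone}\label{sec:3}

In this section we construct the semigroup $T$ and the module of boundary operators.

Fix a local net. By (RS), (Loc) and Lemma~\ref{lem:geo}(a), the subspace $\sF=\sH(I)$ is standard and $U(r)\sF\subseteq\sF'$. We put $\Delta=\Delta_\sF$. Real linear operators on $\sF$ or $\sF'$ are extended complex linearly to $\sF_\C$ or $\sF'_\C$.

\begin{lem}[Interpolation]\label{lem:int}
Let $X$ and $X'$ be bounded real linear operators on $\sF$ and $\sF'$, respectively, such that
\[ \la w,Xv\ra=\la X'w,v\ra\quad\text{for }v\in\sF,\ w\in\sF'. \]
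Then $\Delta^{1/4}v\mapsto\Delta^{1/4}Xv$, $v\in\sF_\C$, extends to an operator $X^\flat$ on $\cH$ with $\|X^\flat\|^2\le\|X\|\,\|X'\|$. If one of $X,X'$ is of trace class, then $X^\flat$ is a Hilbert--Schmidt operator.
\end{lem}

\begin{proof}
Let $R=(\Delta^{1/2}+\Delta^{-1/2})^{-1}$. By \eqref{eq:mod}, the maps $R^{-1/2}\Delta^{\pm1/4}=(1+\Delta^{\pm1})^{1/2}$ identify the Hilbert space complexifications of $\sF$ and $\sF'$ with $\cH$, up to a factor $\sqrt2$. They transform $X$ and $X'$ into bounded operators $A$ and $B$ with $RA=B^*R$. On the range of $R^{1/2}$ we have $X^\flat=R^{1/2}AR^{-1/2}$.

Let $E_n$ be the spectral projection of $R$ for $[1/n,\infty)$, and denote compressions to $E_n\cH$ by an index $n$. Then $A_n^*R=RB_n$, so that
\[ (X_n^\flat)^*X_n^\flat=R^{1/2}B_nA_nR^{-1/2}. \]
This positive operator has the same spectral radius as $B_nA_n$, and the same trace if $A$ or $B$ is of trace class. Both are bounded independently of $n$, the first by $\|A\|\,\|B\|$. Since $X_n^\flat E_n\to X^\flat$ pointwise on the range of $R^{1/2}$, the assertions follow.
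\end{proof}

For $s\in S$ we have $U(s)\sF\subseteq\sF$ and $U(s)^{-1}\sF'\subseteq\sF'$. Hence
\[ T(s):=(U(s)|_\sF)^\flat \]
defines a representation of $S$ by contractions. It is strongly continuous by \eqref{eq:mod}, and
\begin{equation}\label{eq:corr}
\la w,U(s)v\ra=\la\Delta^{-1/4}w,T(s)\Delta^{1/4}v\ra\quad\text{for }v\in\sF_\C,\ w\in\sF'_\C .
\end{equation}
For real $\varphi\in C_c^\infty(S^\circ)$ we have $U(\varphi)\sF\subseteq\sF^\infty$ and $U(\varphi)^*\sF'\subseteq(\sF')^\infty$. As $e$ lies in the closure of $S^\circ$, the spaces $\Delta^{1/4}\sF^\infty$ and $\Delta^{-1/4}(\sF')^\infty$ are dense in $\cH$.

\begin{rem}\label{rem:com}
An inclusion $\sV_1\subseteq\sV_2$ of standard subspaces is called $L^2$-nuclear if the contraction $\Delta_{\sV_2}^{1/4}\Delta_{\sV_1}^{-1/4}$ is of trace class (\cite{BDL07}). For $\sH(s.I)\subseteq\sH(I)$ this contraction is $T(s)U(s)^{-1}$. These contractions multiply along chains of inclusions. So (Com) holds as soon as the contraction is compact for one inclusion $\sH(\cO_1)\subseteq\sH(\cO_2)$ with
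\[ I^+(y)\subseteq\cO_1\subseteq\cO_2\subseteq I^+(x),\qquad y\in I^+(x). \]
\end{rem}

\begin{thm}[The Resonance Theorem]\label{thm:res}
Assume {\rm(Com)} and write $T(a_t)=e^{-tL}$.
\begin{itemize}
\item[\rm(a)] The spectrum $\Sigma$ of $L$ lies in $\{\Re\lambda\ge0\}$ and has finitely many points in each half-plane $\{\Re\lambda\le N\}$. The Riesz projections $\Pi_\lambda$ have finite-dimensional ranges $\cR_\lambda$. For every $N$ there are $C,\eps>0$ such that
\[ \Big|\la w,U(a_t)v\ra-\sum_{\Re\lambda\le N}\la\Delta^{-1/4}w,e^{-tL}\Pi_\lambda\Delta^{1/4}v\ra\Big|
\le Ce^{-(N+\eps)t}\|\Delta^{-1/4}w\|\,\|\Delta^{1/4}v\| \]
for all $t\ge0$, $v\in\sF_\C$ and $w\in\sF'_\C$.
\item[\rm(b)] The space $\cR=\bigoplus_\lambda\cR_\lambda$ carries a representation of $\g$ in which $h$ acts as $-L$ and $\g_j\cR_\lambda\subseteq\cR_{\lambda-j}$. The map
\[ \sF^\infty\to\prod_\lambda\cR_\lambda,\qquad v\mapsto(\Pi_\lambda\Delta^{1/4}v)_\lambda \]
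is $\g$-equivariant.
\end{itemize}
\end{thm}

\begin{proof}
(a) Combine \eqref{eq:corr} with the spectral decomposition of eventually compact semigroups (\cite[Thm.~V.3.1, Cor.~V.3.2]{EN00}).

(b) Let $\cR_{\le N}=\bigoplus_{\Re\lambda\le N}\cR_\lambda$, and let $p_N\colon\sF^\infty\to\cR_{\le N}$ be the sum of the corresponding maps $\Pi_\lambda\Delta^{1/4}$. Its range is dense, so it is surjective. It also satisfies $p_N\circ\dd U(h)=-Lp_N$.

A finite sum $\sum c_{\lambda,j}t^je^{-\lambda t}$ with $\Re\lambda\le N$ is $o(e^{-Nt})$ only if it vanishes. Hence (a) gives
\[ \ker p_N=\{v\in\sF^\infty:\la w,U(a_t)v\ra=o(e^{-Nt})\text{ for all }w\in(\sF')^\infty\}. \]
By \eqref{eq:shift}, $\dd U(\g_j)$ maps $\ker p_N$ into $\ker p_{N-j}$. Therefore $\g$ acts on $\varprojlim\sF^\infty/\ker p_N=\prod_\lambda\cR_\lambda$. In this module $\cR_\lambda$ is the generalized eigenspace of $h$ for the eigenvalue $-\lambda$, which implies that $\g_j\cR_\lambda\subseteq\cR_{\lambda-j}$.
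\end{proof}

We call the elements of $\Sigma$ \emph{resonances}. The subalgebra $\g_1$ acts locally nilpotently on $\cR$, and its kernel consists of the primary boundary operators. Let $\cJ_N\subseteq Z(\g)$ be the annihilator of $\cR_{\le N}$. This ideal has finite codimension. We write $\cX$ for the set of characters of $Z(\g)$ which vanish on some $\cJ_N$. These are the infinitesimal characters occurring in $\cR$.

\section{Analytic continuation of the expansion}\label{sec:4}

In this section we extend the expansion from spacelike separated regions to the whole group. The tool is the operator $\Delta_W^{1/4}=e^{\frac{\pi i}2\partial U(h)}$. It inverts the boundary value map $\beta^+$ of \cite{FNO24} and turns boosts in $H$ into imaginary rotations.

\subsection{Wick rotated local vectors}

We put
\[ \cL=\bigcup_{\cO\Subset W}\sH(\cO)^\infty\qquad\text{and}\qquad\hat v=\Delta_W^{1/4}v\quad\text{for }v\in\cL . \]
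The space $\cL$ is invariant under $\g$, $M$ and the boosts $a_t$. It is dense by (RS) and smoothing. Let $\kappa$ be the automorphism of $\g_\C$ which equals $i^j$ on $\g_j$. The element $y=[h,k_0]\in\g$ satisfies $\kappa(y)=ik_0$.

\begin{lem}\label{lem:wick}
The space $\widehat\cL=\{\hat v:v\in\cL\}$ is dense in $\cH$ and contained in $\cH^\infty$. For $v,w\in\cL$ the following hold.
\begin{itemize}
\item[\rm(a)] $(\dd U(x)v)^\wedge=\dd U(\kappa x)\hat v$ for $x\in\g$, and $(U(m)v)^\wedge=U(m)\hat v$ for $m\in M$.
\item[\rm(b)] There are $\eps>0$ and an $M$-invariant $\cO\Subset W$ such that, for $m\in M$ and $|s|\le\eps$, the vector $v_{m,s}=U(\exp(sy)m)v$ lies in $\sH(\cO)^\infty$ and
\[ (v_{m,s})^\wedge=e^{is\partial U(k_0)}U(m)\hat v . \]
\item[\rm(c)] $\la U(r)\hat w,U(a_t)\hat v\ra=\la U(r)w,U(a_t)v\ra$ for $t\in\R$.
\end{itemize}
\end{lem}

\begin{proof}
By (BW), the map $t\mapsto U(a_t)v$ extends continuously to the strip $0\le\Im t\le\pi$ and holomorphically to its interior. Its value at $t+\frac{\pi i}2$ is $(U(a_t)v)^\wedge$. So a vector orthogonal to $\widehat\cL$ is orthogonal to $\cL$, and $\widehat\cL$ is dense.

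(a) Let $x\in\g_j$ and $u\in\cH^\infty$. Continuing \eqref{eq:shift} to $t=\frac{\pi i}2$ gives
\[ \la u,(\dd U(x)v)^\wedge\ra=-i^j\la\dd U(x)u,\hat v\ra . \]
As $\dd U(x)$ is essentially skew-adjoint, $\hat v$ lies in the domain of $\partial U(x)$, and $i^j\partial U(x)\hat v=(\dd U(x)v)^\wedge$. Iteration shows that $\hat v$ is smooth. The second formula holds because $M$ centralizes $h$.

(b) The first claim follows from $\exp(sy)m=m\exp(s\Ad(m)^{-1}y)$ and the compactness of $M$. By \eqref{eq:mod} and (a), the curve $f(s)=(v_{m,s})^\wedge$ is differentiable, with $f'=i\,\dd U(k_0)f$. Solving this equation on each eigenspace of $\partial U(k_0)$ gives the formula.

(c) This follows from $U(r)\Delta_W^{1/4}=\Delta_W^{-1/4}U(r)$.
\end{proof}

For $v\in\cL$, $\mathbf m=(m,m')\in M^2$ and $z=\vartheta+is$ with $|s|\le\eps$, we define
\begin{equation}\label{eq:vz}
v(\mathbf m,z)=U(m')e^{z\partial U(k_0)}U(m)\hat v=U\big(m'\exp(\vartheta k_0)\big)(v_{m,s})^\wedge .
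\end{equation}
By \eqref{eq:mod} and Lemma~\ref{lem:wick}(a), this is a continuous function with values in $\cH^\infty$. In the variable $z$ it is $2\pi$-periodic, and it is holomorphic for $|s|<\eps$. For real $z$ its values exhaust the orbit $U(K)\hat v$. For imaginary $z$ they are Wick rotations of vectors in $\sH(\cO)^\infty$.

\subsection{The Expansion Theorem}

Let $\cD$ be the span of all vectors $\int_KU(k)\hat v\,d\mu(k)$, where $v\in\cL$ and $\mu$ is a complex measure on $K$. This is a dense space of smooth vectors. It is invariant under $K$, under the $K$-isotypic projections and, by Lemma~\ref{lem:wick}(a), under $\g$. Its $K$-finite part $\cD^{[K]}$ is therefore a dense $(\g,K)$-module.

\begin{thm}[The Expansion Theorem]\label{thm:exp}
Assume {\rm(Com)}. There are sesquilinear forms $b_{\lambda,j}$ on $\cD$, for $\lambda\in\Sigma$ and $0\le j<\dim\cR_\lambda$, with the following properties. Here $u,u'\in\cD$ and $N>0$ are arbitrary.
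\begin{itemize}
\item[\rm(a)] As $t\to\infty$, we have, uniformly in $k_1,k_2\in K$,
\[ \la u',U(k_1^{-1}a_tk_2)u\ra=\sum_{\Re\lambda\le N}\sum_jb_{\lambda,j}\big(U(k_1)u',U(k_2)u\big)\,t^je^{-\lambda t}+O(e^{-Nt}). \]
\item[\rm(b)] The rank of $b_{\lambda,j}$ is at most $\dim\cR_\lambda$.
\item[\rm(c)] If $D\in\cJ_N$, then $\la u',U(g)\dd U(D)u\ra=O(e^{-N|g|})$ on $G$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Fix $v,w\in\cL$, and choose $\eps$ and $\cO$ as in Lemma~\ref{lem:wick}(b) for both. We consider
\[ f_t(\mathbf n,\mathbf m,z_1,z_2)=\la U(r)w(\mathbf n,\overline{z_1}),U(a_t)v(\mathbf m,z_2)\ra . \]
This function is holomorphic and periodic in $z_1$ and $z_2$. Each of its $t$-derivatives is bounded, uniformly in all variables.

Choose $t_0$ with $a_{t_0}.\cO\subseteq I$. If $z_1$ and $z_2$ are imaginary, Lemma~\ref{lem:wick}(c) gives
\begin{equation}\label{eq:edge}
f_t=\la U(r)w',U(a_t)v'\ra=\la U(ra_{t_0})w',U(a_{t-2t_0})U(a_{t_0})v'\ra .
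\end{equation}
Here $v',w'\in\sH(\cO)^\infty$ are the vectors whose Wick rotations appear in $f_t$. We have $U(a_{t_0})v'\in\sF^\infty$ and $U(ra_{t_0})w'\in\sF'_\C$. The components of $v'$ and $w'$ in $\sH(\cO)$ and $i\sH(\cO)$ range over compact subsets of $\cH^\infty$.

Let $q_N$ be the characteristic polynomial of $-L$ on $\cR_{\le N}$. Applying $q_N(\partial_t)$ to \eqref{eq:edge} replaces $U(a_{t_0})v'$ by $q_N(\dd U(h))U(a_{t_0})v'$, which lies in $\ker p_N$. So Theorem~\ref{thm:res}(a) shows that $q_N(\partial_t)f_t=O(e^{-Nt})$, uniformly for imaginary $z_1,z_2$. Lemma~\ref{lem:two} now yields
\[ q_N(\partial_t)f_t=O(e^{-\theta Nt})\quad\text{uniformly for }|\Im z_1|,|\Im z_2|\le\eps/2 . \]
The constant $\theta>0$ depends on $\eps$, but \emph{not on} $N$.

We apply Lemma~\ref{lem:ode} in the Banach space of bounded continuous functions of $(\mathbf n,\mathbf m,z_1,z_2)$ which are holomorphic on these smaller strips. Since $N$ is arbitrary, $f_t$ has a complete asymptotic expansion in this space. Its terms are multiples of $t^je^{-\lambda t}$ with $\lambda\in\Sigma$ and $j<\dim\cR_\lambda$.

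Restricting to real $z_1,z_2$ and integrating over $K\times K$ gives the expansion for all $u,u'\in\cD$. Its coefficients are unique, hence sesquilinear. We have also shown that
\begin{equation}\label{eq:hol}
b_{\lambda,j}\big(U(r)w(\mathbf n,\overline{z_1}),v(\mathbf m,z_2)\big)\quad\text{is holomorphic in }(z_1,z_2).
\end{equation}

(b) Let $n=\dim\cR_\lambda+1$. Choose $n$ families $w_a(\mathbf n_a,\overline{z_a})$ and $n$ families $v_c(\mathbf m_c,z'_c)$ as in \eqref{eq:vz}, and form the determinant of the $n\times n$ matrix with entries \eqref{eq:hol}. It is holomorphic in $2n$ variables on a product of strips.

If all variables are imaginary, we use \eqref{eq:edge} with a common $t_0$. By Theorem~\ref{thm:res}(a), each column then depends linearly on the vector $\Pi_\lambda\Delta^{1/4}U(a_{t_0})v_c'\in\cR_\lambda$. So the determinant vanishes at these points, and hence identically. Specializing to real variables and integrating the rows and columns over $K$ shows that all $n\times n$ minors of $b_{\lambda,j}$ vanish.

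(c) The automorphism $\kappa$ fixes $Z(\g)$ pointwise, so $\dd U(D)$ commutes with the construction \eqref{eq:vz}. Replace $v$ by $\dd U(D)v$ in \eqref{eq:hol}, and let $\Re\lambda\le N$. By Theorem~\ref{thm:res}(b), $\dd U(D)\sF^\infty\subseteq\ker p_N$. So \eqref{eq:hol} vanishes at imaginary points, and hence identically. It follows that $b_{\lambda,j}(\cD,\dd U(D)\cD)=0$, and (a) gives the estimate.
\end{proof}

\section{The structure of the representation}\label{sec:5}

We now translate the Expansion Theorem into harmonic analysis on $G$. Condition (Com) is assumed throughout this section.

\subsection{Particles and the mass gap}

Let $\cH_{\rm reg}$ be the largest subrepresentation of $\cH$ which embeds into a multiple of $L^2(G)$. By Godement's theorem (\cite[13.8.6]{Di77}), it contains every vector $u$ for which $g\mapsto\la u,U(g)u\ra$ is square integrable.

\begin{thm}[The Structure Theorem]\label{thm:struc}
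The representation on $\cH_{\rm reg}^\perp$ is a finite direct sum of irreducible representations.
\end{thm}

\begin{proof}
Let
\[ \cN=\{u\in\cD^{[K]}:\la u',U(a_t)u\ra=o(e^{-\rho t})\text{ for all }u'\in\cD\}. \]
This is the common right kernel in $\cD^{[K]}$ of the finitely many forms $b_{\lambda,j}$ with $\Re\lambda\le\rho$. By Theorem~\ref{thm:exp}(b), the quotient $E=\cD^{[K]}/\cN$ is finite-dimensional. The subspace $\cN$ is invariant under $M$ and, by \eqref{eq:shift}, under $\g_0+\g_{-1}$. So $E$ carries a representation of the minimal parabolic subgroup $P=M\exp(\R h)\exp(\g_{-1})$.

Frobenius reciprocity (\cite[Thm.~4.9]{HS83}) provides a morphism of $(\g,K)$-modules
\[ \cD^{[K]}\to\operatorname{Ind}_P^G(E),\qquad u\mapsto\big(k\mapsto U(k)^{-1}u+\cN\big), \]
where the induction is unnormalized. The target is a finite extension of principal series modules, so it is admissible and of finite length. If $u$ lies in the kernel, then $U(K)u\subseteq\cN$. Theorem~\ref{thm:exp}(a) then gives $\la u,U(g)u\ra=O(e^{-N|g|})$ for some $N>\rho$, and hence $u\in\cH_{\rm reg}$.

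It follows that the orthogonal projection of $\cD^{[K]}$ to $\cH_{\rm reg}^\perp$ is an admissible module of finite length. It is dense, so it contains all $K$-finite vectors of $\cH_{\rm reg}^\perp$. A unitary representation whose $K$-finite vectors form a module of finite length is a finite sum of irreducible ones.
\end{proof}

Let $\pi_\nu$, for $\nu\in[0,\infty)\cup i(0,\rho]$, be the spherical representation of squared mass $\rho^2+\nu^2$. Only those with $\nu\in[0,\infty)$ are tempered. So the spectrum of the squared mass on $\cH^K$ below $\rho^2$ consists of finitely many eigenvalues of finite multiplicity. In particular, there is a gap above $0$.

\subsection{K\"all\'en--Lehmann densities}

Let $u,u'\in\cH$, with components $u_{\rm reg},u'_{\rm reg}$ in $\cH_{\rm reg}$. The Plancherel Theorem provides an essentially unique integrable field $\varrho$ of trace class operators such that
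\[ \phi(g):=\la u'_{\rm reg},U(g)u_{\rm reg}\ra=\int_{\widehat G}\tr\big(\pi(g)\varrho(\pi)\big)\,d\mu_{\rm Pl}(\pi). \]
We call $\varrho$ the \emph{K\"all\'en--Lehmann density} of $(u',u)$. If $\phi\in L^1(G)$, then $\varrho(\pi)=\int_G\phi(g)\pi(g^{-1})\,dg$ (\cite[Ch.~4]{Fu05}).

For a spin $\sigma\in\widehat M$ and $\nu\in\C$, let $\pi_{\sigma,\nu}$ be the principal series representation, parametrized so that it is unitary for real $\nu$. Let $\chi_{\sigma,\nu}$ be its infinitesimal character. We realize $\pi_{\sigma,\nu}$ on $L^2(K,\sigma)$. Then $\pi_{\sigma,\nu}(g)$ is entire in $\nu$ and has norm at most $e^{|\Im\nu|\,|g|}$. For $K$-finite $u,u'$, the operator $\varrho(\pi_{\sigma,\nu})$ is a matrix whose size does not depend on $\nu$.

\begin{thm}[The Meromorphy Theorem]\label{thm:mero}
Let $u,u'\in\cD^{[K]}$ and $\sigma\in\widehat M$. Then $\nu\mapsto\varrho(\pi_{\sigma,\nu})$ agrees for almost all $\nu>0$ with a meromorphic function on $\C$. Each of its poles satisfies $\chi_{\sigma,\nu}\in\cX$.
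\end{thm}

\begin{proof}
Let $N>2\rho$ and $D\in\cJ_N$. By Theorem~\ref{thm:exp}(c), the vector $\dd U(D)u$ lies in $\cH_{\rm reg}$, and $\phi_D(g)=\la u',U(g)\dd U(D)u\ra$ is $O(e^{-N|g|})$, hence integrable. The density of $(u',\dd U(D)u)$ is $\chi_\pi(D)\varrho(\pi)$. Therefore
\[ \chi_{\sigma,\nu}(D)\,\varrho(\pi_{\sigma,\nu})=\int_G\phi_D(g)\pi_{\sigma,\nu}(g^{-1})\,dg\quad\text{for almost all }\nu>0 . \]
The right hand side is holomorphic for $|\Im\nu|<N-2\rho$.

The ideal $\cJ_N$ contains a non-zero polynomial $D$ in the Casimir element. For this choice, $\chi_{\sigma,\nu}(D)$ is a non-zero polynomial in $\nu$. Since $N$ is arbitrary, we obtain the meromorphic continuation to $\C$. If $\chi_{\sigma,\nu_0}\notin\cX$, then every $\cJ_N$ contains an element $D$ with $\chi_{\sigma,\nu_0}(D)\ne0$, so $\nu_0$ is not a pole.
\end{proof}

We spell this out for pointlike scalar fields. Let $e_\nu$ be a $K$-fixed unit vector of $\pi_\nu$, and let
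\[ \alpha_\nu=\beta^+(e_\nu)=\lim_{s\to\pi/2}e^{-is\partial\pi_\nu(h)}e_\nu \]
be the $H$-fixed distribution vector of \cite{FNO24}. By a \emph{scalar field of the net with K\"all\'en--Lehmann measure} $\mu$ (cf.\ \cite{BM96}) we mean a subrepresentation $\int^\oplus\pi_\nu\,d\mu(\nu)$ of $U$ with the following property. For real $\varphi\in C_c^\infty(G)$ with $\supp(\varphi).\be_1\subseteq\cO$, the family $v_\varphi=(\pi_\nu(\varphi)\alpha_\nu)_\nu$ is a vector in $\sH(\cO)$.

\begin{cor}\label{cor:scalar}
The K\"all\'en--Lehmann measure of a scalar field is the sum of finitely many atoms and a measure $f(\nu)\,d\mu_{\rm Pl}(\nu)$ on $(0,\infty)$, where $f$ is meromorphic on $\C$. Each pole of $f$ satisfies $\chi_{\mathbf 1,\nu}\in\cX$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:struc} gives such a decomposition with a measurable function $f$. Let $\varphi$ be real and supported near $e$, so that $v_\varphi\in\cL$. The $K$-fixed component of $\hat v_\varphi$ lies in $\cD^{[K]}$ and has the form $(c_\varphi(\nu)e_\nu)_\nu$. Here $c_\varphi(\nu)$ is the integral against $\varphi$ of the analytically continued spherical function at $\exp(\frac{\pi i}2h)\,g\exp(-\frac{\pi i}2h)$. The $00$-entry of this matrix is $g_{11}$. By \cite[\S8]{FNO24}, we thus have
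\[ c_\varphi(\nu)=\int_G\varphi(g)\,{}_2F_1\Big(\rho+i\nu,\rho-i\nu;\frac d2;\frac{1-g_{11}}2\Big)\,dg . \]
This function is entire and real on $\R$. It tends to $1$ pointwise as $\varphi$ runs through an approximate identity. Theorem~\ref{thm:mero} applies to $c_\varphi^2f$ for each $\varphi$, and the assertions for $f$ follow.
\end{proof}

The resonances also describe the thermal correlations seen by a geodesic observer.

\begin{cor}[Quasinormal frequencies]
Write $U(a_t)=\int_\R e^{itp}\,dP(p)$, and let $v,w\in\cL$. Apart from a possible atom at $0$, the measure $\la w,P(\cdot)v\ra$ has a density which is meromorphic on $\C$, with poles in $i\Sigma\cup(-i\overline\Sigma)$.
\end{cor}

\begin{proof}
We have $\la\hat w,U(a_t)\hat v\ra=\int e^{itp}e^{-\pi p}\,d\la w,P(p)v\ra$. By the Howe--Moore Theorem, this function tends to a constant as $|t|\to\infty$. Subtract this constant, and apply Theorem~\ref{thm:exp}(a) to $(\hat w,\hat v)$ and to $(\hat v,\hat w)$. We obtain complete expansions in decaying exponentials at both ends of $\R$. So the Fourier integrals over the two half-lines extend meromorphically, with poles in $i\Sigma$ and $-i\overline\Sigma$, respectively.
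\end{proof}

\section{Free fields and characters}\label{sec:6}

In this section we verify (Com) for the nets of Frahm, Neeb and \'Olafsson and compute the trace of $T$.

Let $U$ be an irreducible antiunitary representation of $\SO_{1,d}(\R)$ which is non-trivial on $G$. Then $U|_G$ has at most two irreducible summands and no fixed vectors, and the Casimir element acts by a real scalar $c$. In \cite{FNO23,FNO24} one finds a finite-dimensional $H$-invariant real subspace $\sE\subseteq\cH^{-\infty}$ for which
\[ \sH(\cO)=\overline{\operatorname{span}_\R}\{U(\varphi)\alpha:\alpha\in\sE,\ \varphi\in C_c^\infty(G,\R),\ \supp(\varphi).\be_1\subseteq\cO\} \]
is a local net with $\sH(-W)=\sH(W)'$ (see \cite[\S5.3]{FNO24}).

\subsection{Microlocal regularity}

For $v\in\cH^{-\infty}$ we define a distribution section $\Phi_v$ of the real bundle $G\times_H\sE^*$ over $\dS^d$ by
\[ \Phi_v(\varphi\otimes\alpha)=\Im\la U(\varphi)\alpha,v\ra . \]
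The map $\Phi$ is real linear and $G$-equivariant. For $v\in\cH$, the section $\Phi_v$ vanishes on $\cO$ if and only if $v\in\sH(\cO)'$.

On sections of this bundle the Casimir element acts as the wave operator of the canonical connection plus a term of order zero. Each $\Phi_v$ is an eigensection with eigenvalue $c$. By propagation of singularities (\cite{De82}), its wave front set is a union of lifts of null geodesics.

\begin{lem}\label{lem:smooth}
If $\Phi_v$ is smooth, then $v\in\cH^\infty$.
\end{lem}

\begin{proof}
We first show that $\Phi$ is injective. If $v\in\cH$ and $\Phi_v=0$, then $v\in\sH(W)'\cap\sH(W)$. So $v$ is fixed by the modular group, that is, by the boosts, and $v=0$ by the Howe--Moore Theorem. For $v\in\cH^{-\infty}$, apply this to $U(\varphi)v$ with real $\varphi$.

The group $G$ acts continuously on the Hilbert space of finite energy solutions of the eigenvalue equation (see \cite{BT15} for the energy estimates). Its smooth vectors form the space $\mathcal S$ of smooth solutions, which is therefore a smooth Fr\'echet representation of moderate growth. The Casselman--Wallach Theorem says that a Harish-Chandra module has only one globalization of this kind (\cite{BK14}). Applying it to the closure of $\Phi(\cH^\infty)$, after complexification, shows that $\Phi(\cH^\infty)$ is closed in $\mathcal S$.

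If $\Phi_v\in\mathcal S$ and $(\varphi_n)$ is an approximate identity, then $\Phi_{U(\varphi_n)v}\to\Phi_v$ in $\mathcal S$. Hence $\Phi_v\in\Phi(\cH^\infty)$, and injectivity gives $v\in\cH^\infty$.
\end{proof}

\begin{lem}\label{lem:part}
Let $t>0$. There are real, inversion invariant distributions $\mu_\pm$ on $G$, supported arbitrarily close to $e$, such that $\mu_++\mu_-=\delta_e$ and
\[ U(\mu_+)U(a_t)\sF\subseteq\cH^\infty,\qquad U(\mu_-)U(a_{-t})\sF'\subseteq\cH^\infty . \]
\end{lem}

\begin{proof}
The null geodesics of $\dS^d$ are the lines $x+\R\xi$, where $\xi$ is a non-zero multiple of some $(1,\omega)$ and $\beta(x,\xi)=0$. Such a line meets $I^+(z)$ if $\omega\in B_z$.

For $v\in U(a_t)\sF$, the section $\Phi_v$ vanishes on $a_tr.I=I^+(-a_t.\be_1)$. So it is singular only along geodesics with $\omega_1\ge\tanh t$. For $v\in U(a_{-t})\sF'$ it vanishes on $I^+(a_{-t}.\be_1)$. So it is singular only along geodesics with $\omega_1\le-\tanh t$.

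To $(x,\xi)$ we associate the functional $\ell_{x,\xi}(Y)=\beta(\xi,Yx)$ on $\g$. It corresponds to the bivector $x\wedge\xi$. It therefore determines the plane $\R x+\R\xi$, whose only null line is $\R\xi$. Hence
\[ \Gamma_\pm=\{\ell_{x,\xi}:\pm\omega_1\ge\tanh t\} \]
are disjoint symmetric cones in $\g^*\setminus\{0\}$. They are closed, because $x$ can be moved along the geodesic to the compact set $\{x_0=0\}$. In the right trivialization of $T^*G$, the lift of $\Phi_v$ to $G$ has its wave front set in $G\times\Gamma_+$ in the first case, and in $G\times\Gamma_-$ in the second.

Choose real even symbols $b_\pm$ of order zero on $\g^*$ with $b_++b_-=1$, such that $b_\pm$ vanishes on a conic neighborhood of $\Gamma_\pm$ outside the unit ball. Multiply their inverse Fourier transforms by an even cutoff function which has small support and equals $1$ near $0$. Let $\mu_\pm$ be the push-forwards of these distributions under $\exp$.

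Left convolution with $\mu_\pm$ is a right invariant pseudodifferential operator which is microlocally smoothing on $G\times\Gamma_\pm$. So $\Phi_{U(\mu_\pm)v}=\mu_\pm*\Phi_v$ is smooth in the respective case, and Lemma~\ref{lem:smooth} applies.
\end{proof}

\subsection{The Character Theorem}

\begin{thm}[The Character Theorem]\label{thm:char}
For every $s\in S^\circ$ the operator $T(s)$ is of trace class. The function $s\mapsto\tr T(s)$ is continuous and represents the Harish-Chandra character $\Theta_U$ on $S^\circ$. In particular, {\rm(Com)} holds, and
\[ \Theta_U(a_t)=\sum_{\lambda\in\Sigma}\dim(\cR_\lambda)\,e^{-\lambda t}\quad\text{for }t>0 . \]
\end{thm}

\begin{proof}
Let $t>0$. Choose $\mu_\pm$ as in Lemma~\ref{lem:part}, such that $\eta_\pm=\delta_{a_t}*\mu_\pm*\delta_{a_t}$ are supported in $S^\circ$. Write $\check\eta_\pm$ for their images under inversion, and put
\[ X_\pm=U(\eta_\pm)|_\sF,\qquad X'_\pm=U(\check\eta_\pm)|_{\sF'} . \]

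The operator $X_+$ takes values in $\cH^\infty$. It also takes values in $\sF$, because $U(\varphi_n*\eta_+)\sF\subseteq\sF$ for an approximate identity $(\varphi_n)$. By the Closed Graph Theorem, it is continuous from $\sF$ to $\cH^\infty$. The inclusion $\cH^\infty\to\cH$ factors through a trace class operator, since the $K$-multiplicities are bounded. So $X_+$ is a trace class operator on $\sF$. In the same way, $X'_-$ is a trace class operator on $\sF'$.

Consequently $X_-=U(a_{2t})-X_+$ is bounded on $\sF$, and $X'_+=U(a_{-2t})-X'_-$ is bounded on $\sF'$. The relation $\la w,X_\pm v\ra=\la X'_\pm w,v\ra$ holds by definition for smooth $v\in\sF$, and by density for all $v\in\sF$. Lemma~\ref{lem:int} now shows that
\[ T(a_{2t})=X_+^\flat+X_-^\flat \]
is a Hilbert--Schmidt operator. Since $t$ is arbitrary and $S^\circ=H\{a_t:t>0\}H$, all $T(s)$ with $s\in S^\circ$ are of trace class. Writing $T(s)=T(sa_{-\eps})T(a_\eps)$ with small $\eps>0$ shows that $T$ is continuous on $S^\circ$ in the trace norm.

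Let $\varphi\in C_c^\infty(S^\circ)$ be real. Both $T(\varphi)=\int\varphi(s)T(s)\,ds$ and $U(\varphi)$ are of trace class. With the projections $E_n$ from the proof of Lemma~\ref{lem:int}, we have
\[ E_nT(\varphi)E_n=\Delta^{1/4}E_nU(\varphi)E_n\Delta^{-1/4}. \]
Taking traces and letting $n\to\infty$ gives $\tr T(\varphi)=\tr U(\varphi)=\Theta_U(\varphi)$. The last formula follows from Lidskii's theorem.
\end{proof}

\begin{ex}[The Klein--Gordon field]
For $\pi_\nu$ with $\nu\neq i\rho$, the character is
\[ \Theta(a_t)=\frac{e^{-(\rho+i\nu)t}+e^{-(\rho-i\nu)t}}{(1-e^{-t})^{d-1}} . \]
So $\Sigma=\{\rho\pm i\nu+n:n=0,1,2,\dots\}$. These are the known quasinormal modes (\cite{HX21}).
\end{ex}

\begin{cor}
The bosonic second quantization of each of the above nets satisfies {\rm(Com)}. For large $t$ its transfer operator is of trace class, with trace $\exp\big(\sum_{n\ge1}\Theta_U(a_{nt})/n\big)$.
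\end{cor}

\begin{proof}
The modular operators of the Weyl algebras are the second quantizations of the one-particle modular operators (\cite{EO73}). So the transfer operator on Fock space is the second quantization of $T(a_t)$. By \eqref{eq:corr} and the Howe--Moore Theorem, $T(a_t)\to0$ weakly. Hence $\Sigma\cap i\R=\emptyset$, and $\|T(a_t)\|\to0$ by Theorem~\ref{thm:res}. The second quantization of a trace class operator $T$ with $\|T\|<1$ is of trace class, with trace $\det(1-T)^{-1}$.
\end{proof}

\begin{ex}[Conformal theories]
Let $\mathcal B$ be a local conformal net on the cylinder $\R\times\bS^{d-1}$, with conformal Hamiltonian $L_0\ge0$. Identify $\dS^d$ with $(-\frac\pi2,\frac\pi2)\times\bS^{d-1}$, and put $\cA(\cO)=\mathcal B(\cO'')$, where the causal completion is taken in the cylinder.

The regions $W$ and $I''$ are the double cones over the same hemisphere at the times $0$ and $\frac\pi2$. By \cite{BGL93} their modular groups act geometrically. Their generators span, together with $L_0$, a positive energy representation of $\mathfrak{sl}_2(\R)$. The Schroer--Wiesbrock formula \cite[Thm.~2.3]{BDL07} then reads $T(a_t)=e^{-tL_0}$. So (Com) holds precisely when $L_0$ has compact resolvent, and $\Sigma$ is the set of scaling dimensions.
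\end{ex}

\section{Light particles at future infinity}\label{sec:7}

In this section $\cA$ is an isotone, local net of von Neumann algebras on $\dS^d$, covariant under $\alpha_g=\Ad U(g)$. We assume that there is an invariant unit vector $\Omega$ which is cyclic for $\cA(\cO)$ whenever $\cO\ne\emptyset$. We also assume that
\begin{equation}\label{eq:light}
\cH=\cH_{\rm light}\oplus\cH_{\rm temp},
\end{equation}
where $\cH_{\rm temp}$ is tempered and $\cH_{\rm light}$ is a finite sum of non-tempered irreducible representations. By Theorem~\ref{thm:struc}, this follows from (BW) and (Com).

Let $\|\cdot\|_k$ be the Sobolev norms of $U$, and let $\cH^{-k}$ be the corresponding dual spaces.

\begin{lem}\label{lem:light}
There are an integer $k$ and a real polynomial $q_0$, whose roots have real parts $>-\rho$, with the following property. For each $v\in\cH^\infty$ there is a unique solution $p_v\colon\R\to\cH_{\rm light}^{-k}$ of $q_0(\partial_t)p_v=0$ such that
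\[ U(a_t)v=p_v(t)+O(e^{-bt})\quad\text{in }\cH^{-k},\text{ for every }b<\rho . \]
The map $v\mapsto p_v(0)$ is continuous on $\cH^\infty$, and $p_{\dd U(h)v}=p_v'$.
\end{lem}

\begin{proof}
On $\cH_{\rm temp}$ we have $|\la w,U(a_t)v\ra|\le C(1+t)e^{-\rho t}\|w\|_k\|v\|_k$ for large $k$. This follows from \cite{CHH88} by summation over $K$-types. So we may assume that $\cH=\cH_{\rm light}$.

Let $\cJ\subseteq Z(\g)$ be the annihilator of $\cH^\infty$, which has finite codimension. Harish-Chandra's homomorphism $\psi\colon Z(\g)\to Z(\g_0)$ satisfies $D-\psi(D)\in\g_{-1}\cU(\g)$, and $Z(\g_0)$ is a finite module over its image. Hence there is a non-zero polynomial $q_1$ with
\[ q_1(h)\in\cU(\g)\cJ+\g_{-1}\cU(\g). \]
By \eqref{eq:shift}, $q_1(\partial_t)\la w,U(a_t)v\ra$ is $e^{-t}$ times a finite sum of matrix coefficients of derivatives of $w$ and $v$. Choose an integer $n\ge\rho$ and put $q(X)=\prod_{j=0}^{n-1}q_1(X+j)$. Iteration gives
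\[ |q(\partial_t)\la w,U(a_t)v\ra|\le Ce^{-\rho t}\|w\|_k\|v\|_k \]
for large $k$. We may replace $q$ by the real polynomial $q\overline q$. Let $q_0$ be the factor belonging to the roots with real part $>-\rho$, and apply Lemma~\ref{lem:ode} in $\cH^{-k}$. The last assertion follows by integrating the expansion of $U(a_t)\dd U(h)v$ and using uniqueness.
\end{proof}

\begin{thm}[The Classical Limit Theorem]\label{thm:class}
Under the assumption \eqref{eq:light}, there is a $G$-invariant abelian von Neumann algebra $\cC$, generated by its subalgebras $\cC\cap\cA(I^+(x))$ for $x\in\dS^d$, such that
\[ \cH_{\rm light}\subseteq\overline{\cC\Omega}. \]
In particular, $U$ is the direct sum of a tempered representation and the Koopman representation of a probability measure preserving action of $G$.
\end{thm}

\begin{proof}
{\bf Step 1: Approximating operators.}
Fix $\emptyset\neq\cO\Subset W$. Let $\cA_0$ be the set of self-adjoint operators $A$ for which $g\mapsto\alpha_g(A)$ is norm smooth and takes values in $\cA(\cO)$ near $e$. Choose $0<\gamma<b<\rho$ such that all roots of $q_0$ have real part $>-\gamma$. Solving the equation $q_0(\partial_t)p=0$ backwards, we find real functions $c_j(t)=O(e^{\gamma t})$ such that every solution satisfies
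\[ p(0)=\sum_{j<\deg q_0}c_j(t)p^{(j)}(t). \]
Let $A\in\cA_0$, and let $\varphi\in C_c^\infty(G)$ be real with $\supp(\varphi).\omega_0$ contained in some shadow $B_x$. We define the self-adjoint operators
\[ A_t=\sum_jc_j(t)\,\partial_t^j\alpha_{a_t}(A)\in\cA(a_t.\cO),\qquad X_t=\int_G\varphi(g)\alpha_g(A_t)\,dg . \]
Then $\|A_t\|=O(e^{\gamma t})$. By Lemma~\ref{lem:geo}(b), $X_t\in\cA(I^+(x))$ for large $t$. Since $U(\varphi)\colon\cH^{-k}\to\cH$ is bounded, Lemma~\ref{lem:light} gives
\begin{equation}\label{eq:conv}
X_t\Omega=U(\varphi)p_{A\Omega}(0)+O(e^{-(b-\gamma)t})\quad\text{in }\cH .
\end{equation}

{\bf Step 2: Commutators.}
Let $Y_t$ be constructed in the same way from a second pair $(A',\varphi')$, and let $t\le t'\le t+1$. For a fixed $t_0$, both $A_t$ and $A'_{t'}$ belong to the algebra of the cone with vertex $a_{t-t_0}.\be_1$. The shadow $B$ of this vertex is a cap of radius $O(e^{-t})$ around $\omega_0$.

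By Lemma~\ref{lem:geo}(a), $\alpha_g(A_t)$ commutes with $\alpha_{g'}(A'_{t'})$ unless $g.B\cap g'.B\ne\emptyset$. For $g,g'$ in a compact set, this forces $g.\omega_0$ and $g'.\omega_0$ to have distance $O(e^{-t})$. Such pairs form a set of measure $O(e^{-(d-1)t})$. Therefore
\begin{equation}\label{eq:comm}
\|[X_t,Y_{t'}]\|=O(e^{-2(\rho-\gamma)t}).
\end{equation}

{\bf Step 3: Convergence.}
For bounded self-adjoint $X,Y$ and real $s$, Duhamel's formula gives
\[ \|(e^{isX}-e^{isY})\Omega\|\le|s|\,\|(X-Y)\Omega\|+\tfrac12s^2\|[X,Y]\| . \]
We apply this to $X_n$ and $X_{n+1}$ for integers $n$. By \eqref{eq:conv} and \eqref{eq:comm}, the vectors $e^{isX_n}\Omega$ converge, with an error $O((|s|+s^2)e^{-\eps n})$ for some $\eps>0$. The vector $\Omega$ is cyclic for the commutant of $\cA(I^+(x))$. So $e^{isX_n}$ converges strongly, locally uniformly in $s$, to a unitary one-parameter group $e^{isX}$ in $\cA(I^+(x))$. Dividing the error bound by $|s|$ shows that $\Omega$ lies in the domain of $X$, and that
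\[ X\Omega=U(\varphi)p_{A\Omega}(0). \]

Let $\cC$ be generated by all these one-parameter groups. It is abelian by \eqref{eq:comm}. It is invariant, because $\alpha_g$ acts on the construction by left translation of $\varphi$. By a partition of unity, $\overline{\cC\Omega}$ contains $U(\varphi)p_{A\Omega}(0)$ for all $\varphi\in C_c^\infty(G)$ and $A\in\cA_0$.

{\bf Step 4: Totality.}
These vectors span a subrepresentation of $\cH_{\rm light}$. Suppose that it is orthogonal to an irreducible subrepresentation $\pi$ of $\cH_{\rm light}$, with projection $P_\pi$. Then the continuous linear map $v\mapsto P_\pi p_v(0)=p_{P_\pi v}(0)$ vanishes on $\cA_0\Omega$.

Let $\cO_1\neq\emptyset$ be open and relatively compact in $\cO$. For real $\varphi$ supported near $e$, the set $\cA_0\Omega$ contains $U(\varphi)\cA(\cO_1)_{\rm sa}\Omega$. By cyclicity, the map vanishes on $U(\varphi)\cH$, and hence on all of $\cH^\infty$. Applying this to the vectors $\dd U(h)^jv$ gives $p_v=0$ for all smooth vectors $v$ of $\pi$.

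So the $K$-finite matrix coefficients of $\pi$ are $O(e^{-b|g|})$ for every $b<\rho$. By \cite{CHH88}, $\pi$ is tempered, a contradiction.
\end{proof}

The algebras $\cC\cap\cA(I^+(x))$ are indexed by the caps $B_x$ of the sphere at infinity, and $G$ permutes them according to its conformal action. In this sense they define a classical conformally covariant random field on $\bS^{d-1}$.

\section{Perspectives}\label{sec:8}

\subsection{The compactness condition}
Sections~\ref{sec:4} and~\ref{sec:5} use (Com) only through Theorem~\ref{thm:res}(a). That statement is equivalent to the vanishing of the essential spectral radius of $T(a_1)$, so this weaker condition suffices. It remains to verify one of the two conditions in non-conformal interacting models. We do not claim that they follow from the split property. For inclusions of wedges in Minkowski space the analogous implication fails (\cite{BDL07}).

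\subsection{Convergence and products}
Our expansions are asymptotic. We do not know when they converge, or when the generalized eigenvectors of $L$ span a dense subspace. A light cone contains arbitrarily many mutually spacelike light cones. Bounds for the corresponding multiplication maps in the norms $\|\Delta^{1/4}\cdot\|$ would be a natural starting point for an operator product expansion on $\cR$.

\appendix
\section{Two lemmas from analysis}

\begin{lem}\label{lem:two}
For every $\eps>0$ there is a $\theta\in(0,1]$ with the following property. Let $f$ be holomorphic on $\{|\Im z_1|,|\Im z_2|<\eps\}$ and $2\pi$-periodic in each variable. Suppose that $|f|\le1$ everywhere, and that $|f|\le\delta\le1$ at all purely imaginary points. Then $|f|\le\delta^\theta$ for $|\Im z_1|,|\Im z_2|\le\eps/2$.
\end{lem}

\begin{proof}
Consider the annulus $\{|\Im z|<\eps\}/2\pi\mathbb Z$. The harmonic measure of the segment $i[-\eps/2,\eps/2]$, extended by $1$ to the segment, is continuous and positive on it. Let $\theta_1$ be its minimum on $\{|\Im z|\le\eps/2\}$. Apply the two-constants theorem first in $z_1$, for imaginary $z_2$, and then in $z_2$. This gives the assertion with $\theta=\theta_1^2$.
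\end{proof}

\begin{lem}\label{lem:ode}
Let $q\ne0$ be a polynomial with no root of real part $-b$. Let $f$ be a smooth function from $[0,\infty)$ to a Banach space, with $\|q(\partial_t)f(t)\|\le Ce^{-bt}$. Then $f=p+O(e^{-bt})$ for a unique solution $p$ of $q(\partial_t)p=0$ which involves only roots with real part $>-b$. The coefficients of $p$ are bounded by a fixed multiple of $C+\sum_{j<\deg q}\|f^{(j)}(0)\|$.
\end{lem}

\begin{proof}
On functions which are $O(e^{-bt})$, the operator $\partial_t+\lambda$ has a bounded right inverse. It is given by
\[ \int_0^te^{-\lambda(t-s)}u(s)\,ds\quad\text{if }\Re\lambda>b,\qquad
-\int_t^\infty e^{-\lambda(t-s)}u(s)\,ds\quad\text{if }\Re\lambda<b . \]
Composing these operators yields a solution $f_1$ of $q(\partial_t)f_1=q(\partial_t)f$ whose derivatives up to order $\deg q$ are bounded by a fixed multiple of $Ce^{-bt}$. The difference $f-f_1$ solves the homogeneous equation and is controlled by its initial values. Dropping its terms of order $O(e^{-bt})$ gives $p$. Uniqueness holds because a non-zero solution of the stated kind is not $O(e^{-bt})$.
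\end{proof}

\end{document}
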